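\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Gromov hyperbolicity of the modulus and Ferrand metrics]
{Gromov hyperbolicity of domains with the modulus and Ferrand metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

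\begin{document}

\begin{abstract}
We answer Lind\'en's question on the Gromov hyperbolicity of the modulus
metric. In every dimension, the modulus and Ferrand metrics are Gromov
hyperbolic whenever the quasihyperbolic metric is, and there are Denjoy
domains in which neither is. For the modulus metric we obtain necessary and
sufficient conditions in domains with uniformly perfect complement and in
Denjoy domains. The main step is to show that the modulus metric of every
domain is roughly geodesic, with a constant depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity describes negative curvature on a large scale, and it
makes sense in any metric space. It is therefore a natural way to measure how
closely a metric of geometric function theory resembles the Poincar\'e metric
of the disk.

For the quasihyperbolic metric $k_\Omega$ the subject is well developed.
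Bonk, Heinonen and Koskela \cite{BHK} proved that uniform and inner uniform
domains are Gromov hyperbolic, and geometric characterizations were found in
\cite{BB,GHW}. In plane domains the Poincar\'e metric is Gromov hyperbolic
exactly when $k_\Omega$ is \cite{BH}. Metrics which are not length metrics can
behave quite differently: the distance ratio metric is Gromov hyperbolic only
in the punctured space \cite{Ha}.

Much less is known about the two classical conformally invariant metrics which
exist in all dimensions, the modulus metric $\mu_\Omega$ and Ferrand's metric
$\lambda^*_\Omega$. Lind\'en \cite{Li} proved that both are Gromov hyperbolic
in the ball and in simply connected plane domains, where they are explicit
functions of the hyperbolic distance. He also studied $\lambda^*$ in the
punctured space, and he asked whether $\mu_\Omega$ is Gromov hyperbolic in
general domains. Fletcher \cite{Fl} recently gave a partial answer: in a
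uniform domain with uniformly perfect boundary, a chain metric quasi-isometric
to $\mu_\Omega$ is Gromov hyperbolic. This does not decide the question for
$\mu_\Omega$ itself, even in those domains. The reason is that $\mu_\Omega$
has no nonconstant rectifiable curves, and quasi-isometries between
non-geodesic spaces need not preserve hyperbolicity. For instance, the graph
of $|t|$ with the Euclidean distance is bi-Lipschitz to a line, but it is not
Gromov hyperbolic.

In this paper we settle the question, and its analogue for $\lambda^*_\Omega$.
Our starting point is the method used for Denjoy domains by H\"ast\"o,
Lind\'en, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{HLPRT}, who built on
\cite{APRT}. Such a domain consists of two hyperbolic halves which communicate
through gaps. Hence only the geodesics joining gaps have to be tested, and the
outcome is decided by the Euclidean size of the gaps. We show that this method
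applies to the modulus metric once size is measured by capacity. To use it we
have to produce a substitute for geodesics, and we do so in every domain.

Our first result is the answer to the question.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Omega\subsetneq\Rn$ be a domain.
\begin{enumerate}
\item If $k_\Omega$ is $\delta$-hyperbolic, then $\mu_\Omega$ and
$\lambda^*_\Omega$ are Gromov hyperbolic, with constants depending only on
$n$ and $\delta$.
\item If $(\Rn\cup\{\infty\})\setminus\Omega$ is uniformly perfect and
$\mu_\Omega$ is Gromov hyperbolic, then so is $k_\Omega$.
\item For every $n\ge 2$ there is a Denjoy domain in $\Rn$ in which neither
$\mu_\Omega$ nor $\lambda^*_\Omega$ is Gromov hyperbolic.
\end{enumerate}
\end{theorem}

Part (1) makes no thickness assumption on the boundary. It covers all inner
uniform domains and their quasiconformal images, and all plane domains whose
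Poincar\'e metric is Gromov hyperbolic.

By a \emph{Denjoy domain} we mean a domain $\Omega=\Rn\setminus E$, where $E$
is a nonempty closed proper subset of $H=\R^{n-1}\times\{0\}$. Its set of
\emph{gaps} is $\Gamma=H\setminus E$. A ball $B$ centered on $H$ is
\emph{$\e$-thin} if the conformal capacity of $E\cap\overline B$ in $2B$ is
less than $\e$. For these domains we have a complete criterion.

\begin{theorem}\label{thm:denjoy}
There is $\e_n>0$ such that the following holds for each $\e\in(0,\e_n]$. Let
$\Omega=\Rn\setminus E$ be a Denjoy domain, with $E$ of positive capacity.
Then $\mu_\Omega$ is Gromov hyperbolic if and only if there is $c>0$ such
that, for all $a\in\Gamma$ and $0<r<\diam\Gamma$, the ball $B(a,r)$ contains
an $\e$-thin ball of radius at least $cr$.
\end{theorem}

For example, in the plane with $E=\bigcup_{j\ge1}[j,j+e^{-j}]$ the metric
$\mu_\Omega$ is Gromov hyperbolic and $k_\Omega$ is not. So uniform
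perfectness cannot be omitted from Theorem~\ref{thm:main}(2).

The statements about $\mu_\Omega$ depend on the next theorem. We prove it also
for the modulus metric $\mu_{\Omega,G}$ of a bounded measurable conformal
structure $G$, introduced in \cite{Fl} under the name $d_G$.

\begin{theorem}\label{thm:rough}
For every domain $\Omega\subsetneq\Rn$ whose complement has positive capacity,
the metric $\mu_\Omega$ is $C_0$-roughly geodesic, with $C_0$ depending only
on $n$. More precisely, every curve $\g$ from $x$ to $y$ with
$\capa\g\le\mu_\Omega(x,y)+1$ contains a $C_0$-rough geodesic from $x$ to $y$.
The same holds for $\mu_{\Omega,G}$, with $C_0$ depending also on the
ellipticity bound of $G$.
\end{theorem}

It was left open in \cite{Fl} whether $d_G$ is Gromov hyperbolic in the unit
ball when $n\ge3$. This is a special case of the following corollary.

\begin{corollary}\label{cor:qc}
Gromov hyperbolicity of the modulus metric is invariant under quasiconformal
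homeomorphisms of domains, and it does not depend on the bounded measurable
conformal structure. In particular, $\mu_{\Omega,G}$ is Gromov hyperbolic for
every $G$ whenever $k_\Omega$ is.
\end{corollary}

We do not give a Euclidean characterization for $\mu_\Omega$ outside the two
classes of domains above. For $\lambda^*_\Omega$ we prove a sufficient
condition and give a counterexample, but not a characterization.

\section{Definitions and notation}

Throughout, $n\ge2$ and $\Omega\subsetneq\Rn$ is a domain. Since the two
metrics are M\"obius invariant, nothing is lost by excluding the point
$\infty$. For a domain $D\subsetneq\Rn$ we put
$\delta_D(w)=\dist(w,\Rn\setminus D)$. The quasihyperbolic metric $k_D$ is the
length metric with density $1/\delta_D$; it is proper and geodesic. Curves are
compact unless stated otherwise, and $\g[p,q]$ is the part of $\g$ between $p$
and $q$. The letters $C$ and $c$ denote positive constants whose values may
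vary.

We write $I(u;F)=\int_F|\nabla u|^n$ and $I(u)=I(u;\Omega)$. Let $\Lc$ be the
class of Lipschitz functions on $\Rn$ with compact support in $\Omega$. For
compact $F\subset\Omega$ and $x,y\in\Omega$ put
\[
\capa F=\inf\{I(u):u\in\Lc,\ u\ge1\text{ on }F\},\qquad
\mu_\Omega(x,y)=\inf_\g\capa\g,
\]
where $\g$ runs over the curves joining $x$ and $y$ in $\Omega$. This agrees
with the definition by moduli of curve families \cite{HKV}. Capacity is
monotone and subadditive, and one may require $0\le u\le1$. If the complement
of $\Omega$ has capacity zero, then $\mu_\Omega\equiv0$, and we disregard this
trivial case when discussing $\mu=\mu_\Omega$. Otherwise $\mu$ is a metric
inducing the usual topology. By \cite[Lemma 10.7]{HKV},
\begin{equation}\label{eq:muk}
\mu_\Omega\le C(1+k_D)\quad\text{in every subdomain }D\subset\Omega,
\end{equation}
with $C=C(n)$.

A bounded measurable conformal structure is a measurable field $G$ of
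symmetric matrices with determinant $1$ and eigenvalues in
$[1/\Lambda,\Lambda]$. Replacing $|\nabla u|^n$ by
$\langle G^{-1}\nabla u,\nabla u\rangle^{n/2}$ in the definitions above gives
$\mu_{\Omega,G}$. By the equality of capacity and modulus for such structures
\cite{AO}, this is the metric $d_G$ of \cite{Fl}.

A \emph{ray} is a half-open curve in $\Omega$ which eventually leaves every
compact subset of $\Omega$. For $x\ne y$, let $\lambda_\Omega(x,y)$ be the
infimum of $I(v)$ over the locally Lipschitz functions
$v\colon\Omega\to[0,1]$ which equal $0$ on some ray from $x$ and $1$ on some
ray from $y$. We call these functions \emph{admissible} for $(x,y)$.
Ferrand \cite{Fe} proved that $\lambda^*_\Omega=\lambda_\Omega^{1/(1-n)}$,
extended by zero on the diagonal, is a metric.

In a metric space $(X,d)$ put
$(x|y)_o=\frac12\big(d(x,o)+d(y,o)-d(x,y)\big)$. The space is
\emph{$\delta$-hyperbolic} if
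\[
(x|y)_o\ge\min\{(x|w)_o,(w|y)_o\}-\delta\qquad\text{for all }x,y,w,o\in X.
\]
In that case there is $\alpha=\alpha(\delta)>0$ such that, for all points
$w_0,\dots,w_l$,
\begin{equation}\label{eq:chain}
e^{-\alpha(w_0|w_l)_o}\le2\sum_{i=1}^le^{-\alpha(w_{i-1}|w_i)_o};
\end{equation}
see \cite[Proposition 5.16]{Va}. A \emph{$C$-rough geodesic} from $x$ to $y$
is a family of points $z_t$, $0\le t\le d(x,y)$, starting at $x$ and ending at
$y$, with $\big|d(z_s,z_t)-|s-t|\big|\le C$. The space is \emph{$C$-roughly
geodesic} if every pair of points is joined by one. Among roughly geodesic
spaces, hyperbolicity is equivalent to the uniform thinness of rough geodesic
triangles, it implies the stability of quasigeodesics, and it is
quantitatively invariant under quasi-isometries; see \cite{BS,Va,Fl}.

The next lemma is Bowditch's criterion \cite[Proposition 3.1]{Bo}, applied to
the graph with vertex set $X$ in which points at distance at most $C_0+1$ are
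adjacent. This graph is quasi-isometric to $X$.

\begin{lemma}\label{lem:guess}
Let $(X,d)$ be $C_0$-roughly geodesic. Suppose that each pair $x,y$ lies in a
connected set $L(x,y)=L(y,x)$, and that for some $h$
\begin{enumerate}
\item[(a)] $L(x,y)$ lies in the $h$-neighborhood of $L(x,w)\cup L(w,y)$, for
all $x,y,w$;
\item[(b)] $\diam L(x,y)\le h$ whenever $d(x,y)\le C_0+1$.
\end{enumerate}
Then $X$ is Gromov hyperbolic, and $L(x,y)$ is at bounded Hausdorff distance
from each $C_0$-rough geodesic from $x$ to $y$. The constants depend only on
$C_0$ and $h$.
\end{lemma}

We also use a standard form of the Poincar\'e inequality, which expresses that
curves have positive conformal capacity (cf.\ \cite[Theorem 5.9]{HK}). Let $A$
be a ball of radius $r$ or a shell $\{r<|w-a|<4r\}$. If $v$ is locally
Lipschitz in $A$ and vanishes on a curve in $A$ of diameter at least $r/2$,
then
\begin{equation}\label{eq:poinc}
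r^{-n}\int_A|v|^n\le C(n)\,I(v;A).
\end{equation}

\section{Curves of almost minimal capacity}

In this section $I$, $\capa$ and $\mu$ refer to a fixed structure $G$, and
constants depend on $n$ and $\Lambda$. We shall modify test functions on sets
defined in terms of $\mu$. This calls for cut-off functions adapted to $\mu$,
which we construct first. The underlying picture, in which a long annulus with
nothing in it is cheap to cross, comes from Beardon and Pommerenke \cite{BP}.

\begin{lemma}\label{lem:mark}
There is a constant $K\ge1$ with the following property. For each $v\in\Lc$
with $0\le v\le1$ there is a Borel function $\rho$, with
$0\le\rho\le4\Lip v$ and $\int\rho^n\le CI(v)$, such that
$\int_\sigma\rho\,ds\ge1$ for every rectifiable curve $\sigma\subset\{v=1\}$
with $\capa\sigma\ge K$.
\end{lemma}

\begin{proof}
Let $\nu=|\nabla v|^n\,dx$, and let $\ell(Q)$ denote the side of a dyadic cube
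$Q$. Choose a generation in which all cubes have $\nu(Q)<1$, and give these
cubes and all smaller ones the weight $W(Q)=\nu(Q)$. For larger cubes proceed
recursively. If the weights of the children of $Q$ have sum less than $1$, let
$W(Q)$ be this sum. Otherwise \emph{mark} $Q$ and put $W(Q)=1/2$.

Each mark lowers the total weight by at least $1/2$, so there are at most
$2\nu(\Rn)$ marked cubes. Since $W\le\nu$, a marked cube has $\nu(Q)\ge1$,
whence $\ell(Q)\ge1/\Lip v$. If $Q$ is not marked and $Q_1,\dots,Q_l$ are its
maximal marked subcubes, then
\[
\nu\Big(Q\setminus\bigcup_iQ_i\Big)+\frac l2=W(Q)<1 .
\]
Thus $l\le1$. Writing $Q'=Q_1$ if $l=1$ and $Q'=\emptyset$ otherwise, we have
$\nu(Q\setminus Q')<1$.

Let $\rho$ be the maximum, over the marked cubes, of the functions
$4\ell(Q)^{-1}\chi_{5Q}$, where dilated cubes are closed. The two upper bounds
for $\rho$ follow. Suppose that $\sigma\subset\{v=1\}$ is a nonconstant
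rectifiable curve with $\int_\sigma\rho\,ds<1$. Choose a dyadic number $\ell$
with $\ell/2<\diam\sigma\le\ell$. If $Q$ is marked and $\ell(Q)\le\ell$, then
$\sigma$ misses $3Q$, since otherwise it would have length at least
$\ell(Q)/4$ in $5Q$.

Let $\mathcal Q$ consist of the dyadic cubes of side $\ell$ which meet the
$\ell$-neighborhood of $\sigma$. There are at most $C$ of them. By the last
observation none is marked, and $\sigma$ misses $3Q'$ for each
$Q\in\mathcal Q$. Let $\varphi$ be the minimum of
$(1-\dist(\cdot,\sigma)/\ell)_+$ and of the functions
$\min\{1,\dist(\cdot,Q')/\ell(Q')\}$, where $Q\in\mathcal Q$ and
$Q'\ne\emptyset$. Then $\varphi=1$ on $\sigma$,
$\int|\nabla\varphi|^n\le C$, and $\varphi$ vanishes outside
$\bigcup_{Q\in\mathcal Q}(Q\setminus Q')$. Hence
$\capa\sigma\le I(\varphi v)\le C$. Any $K\ge1$ larger than this constant
will do.
\end{proof}

\begin{definition}
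A rectifiable curve in $\Omega$ is \emph{long} if its $\mu$-diameter is at
least $K$. A bounded Borel function $g\ge0$ \emph{controls} $u$ if
$\int_\sigma g\,ds\ge\min_\sigma u$ for every long curve $\sigma$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $u\in\Lc$ be nonnegative.
\begin{enumerate}
\item Some function $g$ with $\int g^n\le CI(u)$ controls $u$.
\item Suppose that $u$ is smooth, $g$ controls $u$, and $F\subset\Omega$.
Then there is a nonnegative $v\in\Lc$ such that $v=0$ on $F$, $v=u$ on
$\{\mu(\cdot,F)\ge K\}$, and $|\nabla v|\le|\nabla u|+g$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\in\mathbb Z$ let $v_j=\min\{1,(2^{1-j}u-1)_+\}$, and let $\rho_j$
be given by Lemma~\ref{lem:mark}. Then $g=\sup_j2^{j+1}\rho_j$ is at most
$16\Lip u$, and
\[
\int g^n\le C\sum_j2^{jn}I(v_j)\le C\sum_jI\big(u;\{2^{j-1}<u<2^j\}\big)
\le CI(u).
\]
If $\sigma$ is long and $2^j\le\min_\sigma u<2^{j+1}$, then
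$\sigma\subset\{v_j=1\}$ and $\capa\sigma\ge K$. So
$\int_\sigma g\,ds\ge2^{j+1}$.

(2) If $F$ is empty take $v=u$. Otherwise let $d(w)$ be the infimum of
$\int_\sigma(|\nabla u|+g)\,ds$ over the rectifiable curves from $F$ to $w$ in
$\Omega$. This function is locally Lipschitz, and
$|\nabla d|\le|\nabla u|+g$ almost everywhere. If $\mu(w,F)\ge K$, all these
curves are long, so the integral is at least
$(u(w)-\min_\sigma u)+\min_\sigma u=u(w)$. Take $v=\min\{u,d\}$.
\end{proof}

We refer to the passage from $u$ to $v$ in (2) as \emph{cutting off $u$ at
$F$}. A curve $\g$ from $x$ to $y$ is \emph{$\eta$-minimal} if
$\capa\g\le\mu(x,y)+\eta$. Such a curve can be split at any of its points at
bounded cost.

\begin{proposition}\label{prop:split}
Let $\g$ be an $\eta$-minimal curve from $x$ to $y$, and let $z\in\g$. There
are curves $\g_1$ from $x$ to $z$ and $\g_2$ from $z$ to $y$ such that
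\[
\capa\g_1+\capa\g_2\le\mu(x,y)+C,
\]
and every point of $\g$ is within $\mu$-distance $C$ of $\g_1\cup\g_2$. Here
$C=C(n,\Lambda,\eta)$.
\end{proposition}

\begin{proof}
In this proof balls and distances refer to $\mu$, and constants may depend on
$\eta$. If $\mu(x,y)<2$, the two subcurves of $\g$ will do, so assume
$\mu(x,y)\ge2$. Choose a smooth nonnegative $u\in\Lc$ with $u\ge1$ on $\g$ and
$I(u)\le\mu(x,y)+\eta+1$. Among the functions controlling $u$, choose $g$ so
that $\int_\Omega g^n$ is within $1$ of the infimum. Define a finite measure
on $\Omega$ by
\[
m(F)=I(u;F)+\int_Fg^n .
\]
Every cut-off $v$ of $u$ satisfies $I(v;F)\le Cm(F)$ for all Borel sets $F$.

For $U\subset\Omega$, let $J(U)$ be the infimum of $\capa S$ over the compact
sets $S\subset\Omega$ such that $(\g\setminus U)\cup S$ contains a curve from
$x$ to $y$. We shall estimate $J$ by \emph{bridging}. Given a curve and $l$
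closed balls of radius $r$, follow the curve until it first meets one of the
balls, jump to its last point in that ball, and continue. There are at most
$l$ jumps. Each can be made along a curve of capacity at most $2r+1$, and
between the jumps we stay outside the balls.

\smallskip
\emph{Step 1: a decay estimate.} Let $f\colon\Omega\to\R$ be $1$-Lipschitz for
$\mu$, and put $U_t=\{f<t\}$ and $V=U_{t+3K}\setminus U_t$. Cut off $u$ at
$\{f\le t+2K\}$. The resulting function $v$ equals $u$ outside $U_{t+3K}$, so
$\mu(x,y)\le I(v)+J(U_{t+3K})$. Comparing with the bound for $I(u)$, we get
\begin{equation}\label{eq:grad}
I(u;U_t)\le\eta+1+J(U_{t+3K})+Cm(V).
\end{equation}
Next cut off $u$ at $\{f\ge t+2K\}$. The resulting function $v'$ equals $u$ on
$U_{t+K}$, and $I(v')\le I(u;U_t)+Cm(V)$. Let $g'$ control $v'$, with
$\int(g')^n\le CI(v')$. A long curve which meets $U_t$ has a subcurve of
diameter exactly $K$ which meets $U_t$, and this subcurve lies in $U_{t+K}$.
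Therefore $\max\{g\chi_{\Omega\setminus U_t},g'\}$ controls $u$. By the choice
of $g$,
\[
\int_{U_t}g^n\le1+\int(g')^n\le1+CI(u;U_t)+Cm(V).
\]
Together with \eqref{eq:grad} this gives
$m(U_t)\le C_1\big(1+J(U_{t+3K})+m(V)\big)$. As in Widman's hole filling
\cite{Wi}, add $C_1m(U_t)$ to both sides and iterate. With
$\theta=C_1/(1+C_1)<1$ we obtain, for every $l\ge1$,
\begin{equation}\label{eq:decay}
m(U_t)\le\sum_{j=1}^l\theta^j\big(1+J(U_{t+3Kj})\big)+\theta^lm(U_{t+3Kl}).
\end{equation}

\smallskip
\emph{Step 2: the measure of balls.} Take $f=\mu(\cdot,w)$. Bridging gives
$J(U_t)\le2t+1$. Letting $l\to\infty$ in \eqref{eq:decay}, we find
\begin{equation}\label{eq:upper}
m\big(\{\mu(\cdot,w)<r\}\big)\le C(1+r)\qquad(w\in\Omega,\ r>0).
\end{equation}
If $w\in\g$, cut off $u$ at $\{\mu(\cdot,w)\ge K+1\}$. The result is at least
$1$ on a subcurve of $\g$ joining $w$ to a point at distance $1$, so its
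energy is at least $1$. Thus
\begin{equation}\label{eq:lower}
m\big(\{\mu(\cdot,w)<K+1\}\big)\ge c\qquad(w\in\g).
\end{equation}

\smallskip
\emph{Step 3: shortcuts.} We claim that there is a constant $R$ with the
following property. Let $p$ precede $q$ on $\g$, and put
$Z=\g[x,p]\cup\g[q,y]$. Then
\begin{equation}\label{eq:cover}
\begin{gathered}
\{w\in\g:\mu(w,Z)\ge R\}\text{ is covered by at most}\\
C(1+\mu(p,q))\text{ balls of radius }R,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:near}
\mu(w,Z)\le C(1+\mu(p,q))\qquad\text{for all }w\in\g.
\end{equation}

Put $R=K+1+3Kl$, with $l\ge1$ to be chosen. Let $P\subset\g$ be a nonempty
finite set with $\mu(P,Z)\ge R$ whose points are at mutual distances at least
$2K+2$. Use \eqref{eq:decay} with $f=\mu(\cdot,P)$ and $t=K+1$. Since $U_R$
misses $Z$, each term $J$ is at most $\mu(p,q)$. By \eqref{eq:lower} and
\eqref{eq:upper},
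\[
c\,\#P\le C(1+\mu(p,q))+C\theta^l(1+R)\,\#P .
\]
Fix $l$ so large that $C\theta^l(1+R)\le c/2$. Then
$\#P\le C(1+\mu(p,q))$. A maximal such set $P$ gives \eqref{eq:cover}. For
\eqref{eq:near}, note that $\mu(\cdot,Z)$ takes on $\g$ every value between
$0$ and its maximum, and let $P$ consist of points where it equals
$R,\ R+(2K+2),\ R+2(2K+2),\dots$

\smallskip
\emph{Step 4: the two ends of $\g$ separate.} Let $T$ be a large constant. If
$\mu(x,z)\le T$, let $\g_1$ be a $1$-minimal curve from $x$ to $z$, and let
$\g_2$ be its reverse followed by $\g$. The case $\mu(y,z)\le T$ is symmetric.
In the remaining case, let $a$ and $b$ be the first and last points of $\g$ at
distance $T$ from $z$, and put $A=\g[x,a]$ and $B=\g[b,y]$. For $p\in A$ and
$q\in B$, \eqref{eq:near} with $w=z$ gives $T\le C(1+\mu(p,q))$. We fix $T$ so
large that this forces $\mu(A,B)\ge R$.

For $s>0$ the set $A_s=\{w\in A:\mu(w,B)<s\}$ is covered by $C(1+s)$ balls of
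radius $R$. Indeed, if it is not empty, let $p$ be the first point of $A$ with
$\mu(p,B)\le s+R$, and take $q\in B$ with $\mu(p,q)\le s+R$. A point of $A_s$
is at distance at least $R$ from $B$ and from all points of $\g$ before $p$.
So it is within $R$ of $p$, or else it belongs to the set in \eqref{eq:cover}.
The same bound holds for $B_s=\{w\in B:\mu(w,A)<s\}$.

\smallskip
\emph{Step 5: splitting.} Put
$\psi=\frac12\big(\mu(\cdot,A)-\mu(\cdot,B)\big)$ and $f=|\psi|$. Then
$U_s\cap(A\cup B)=A_{2s}\cup B_{2s}$. Join $a$ to $b$ by a curve of capacity
at most $2T+1$, and bridge $A$ and $B$ across the balls from Step 4. This
shows that $J(U_s)\le C(1+s)$. Hence $m(U_K)\le C$, by \eqref{eq:decay} with
$l\to\infty$.

Cut off $u$ at $\{\psi\ge K\}$ to get $v_1$, and at $\{\psi\le-K\}$ to get
$v_2$. Then $v_1=u$ on $\{\psi\le0\}\supset A$, and $v_2=u$ on
$\{\psi\ge0\}\supset B$. Consequently
\[
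\capa A+\capa B\le I(v_1)+I(v_2)\le I(u)+Cm(U_K)\le\mu(x,y)+C.
\]
Obtain $\g_1$ and $\g_2$ by joining $a$ and $b$ to $z$ with curves of capacity
at most $T+1$. The last assertion of the proposition is \eqref{eq:near} with
$p=a$ and $q=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
In the situation of Proposition~\ref{prop:split}, the triangle inequality
shows that $\g_1$ and $\g_2$ are $C$-minimal. We also have
\begin{equation}\label{eq:add}
\mu(x,z)+\mu(z,y)\le\mu(x,y)+C .
\end{equation}
Let $\g$ be $1$-minimal. For $0\le t\le\mu(x,y)$ choose $z_t\in\g$ with
$\mu(x,z_t)=t$, the last of these points being $y$. Let $s<t$. Clearly
$\mu(z_s,z_t)\ge t-s$. Split $\g$ at $z_t$, and take $w\in\g_1\cup\g_2$ with
$\mu(w,z_s)\le C$. If $w\in\g_1$, then \eqref{eq:add} for $\g_1$ gives
\[
\mu(w,z_t)\le t-\mu(x,w)+C\le t-s+C.
\]
If $w\in\g_2$, then \eqref{eq:add} for $\g_2$ and for $\g$ gives
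\[
\mu(z_t,w)\le\mu(z_t,y)-\mu(w,y)+C\le(\mu(x,y)-t)-(\mu(x,y)-s)+C\le C.
\]
In both cases $\mu(z_s,z_t)\le t-s+C$.
\end{proof}

\section{Some classes of domains in which the metrics are Gromov hyperbolic}

From now on $G$ is the identity, except in the proof of
Corollary~\ref{cor:qc}. Let $D\subset\Omega$ be a domain and let $v$ be
locally Lipschitz in $D$. Denote by $\tilde v(w)$ the mean of $v$ over
$B(w,\delta_D(w)/4)$, and put
$\tau_v(w)=I\big(v;B(w,\delta_D(w)/2)\big)^{1/n}$. The ball
$B(w,\delta_D(w)/2)$ lies within $k_D$-distance $1$ of $w$. The usual
Poincar\'e inequality gives
\begin{equation}\label{eq:osc}
|\tilde v(w)-\tilde v(w')|\le C\tau_v(w)\qquad\text{if }k_D(w,w')\le1/10 .
\end{equation}
If $v$ vanishes on a curve through $w$ of $k_D$-diameter greater than $2$,
then \eqref{eq:poinc} gives
\begin{equation}\label{eq:zero}
|\tilde v(w)|\le C\tau_v(w).
\end{equation}

The next lemma is a variant of the Loewner property of uniformized hyperbolic
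domains \cite{BHK}. Gromov products refer to $k=k_D$.

\begin{lemma}\label{lem:shadow}
Suppose that $k$ is $\delta$-hyperbolic. Let $z\in D$, let $\sigma\subset D$
be a curve whose endpoints satisfy $(a|b)_z\le h$, and let $v=0$ on $\sigma$.
\begin{enumerate}
\item If $I(v;D)\le M$, there is $N=N(n,\delta,h,M)$ such that either $\sigma$
meets the ball $\{k(z,\cdot)\le N\}$, or $\sigma$ is joined to this ball by a
curve on which $|\tilde v|\le1/2$.
\item If $k(a,b)>2$, then $|\tilde v(z)|\le C(n,\delta,h)\,I(v;D)^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N\ge h+2$ be an integer and suppose that $k(z,\sigma)>N$. Then
$k(a,b)>2$. Call $p$ \emph{bad} if $k(z,p)\ge N$ and
$\tau_v(p)>\kappa\,k(z,p)^{-2}$, where $\kappa=\kappa(n)$ is small. Suppose
that a geodesic from some $w\in\sigma$ to $z$ has no bad points. Start with
\eqref{eq:zero} and sum \eqref{eq:osc} along the geodesic. We get
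$|\tilde v|\le C\kappa\le1/2$ until the geodesic reaches the ball, as
required.

It remains to show that, for large $N$, not all these geodesics can contain a
bad point. Assume that they do. For each integer $j\ge N$ choose a maximal set
$P_j$ of bad points $p$ with $j\le k(z,p)<j+1$ for which the balls
$B(p,\delta_D(p)/2)$ are disjoint. Then
$\#P_j\le M\kappa^{-n}(j+1)^{2n}$, and every bad point at this level is within
distance $2$ of $P_j$. It follows that the open sets
\[
S_p=\{w\in D:(w|p)_z>j-3\},\qquad p\in P_j,\quad j\ge N,
\]
cover $\sigma$. Two points of $S_p$ have Gromov product at least $j-3-\delta$.
Since $\sigma$ is connected, there is a chain $a=w_0,\dots,w_l=b$ in which
consecutive points share a set $S_p$, and no set is used twice. By
\eqref{eq:chain},
\[
e^{-\alpha h}\le2M\kappa^{-n}\sum_{j\ge N}(j+1)^{2n}e^{-\alpha(j-3-\delta)} ,
\]
which is false for large $N$.

(2) By homogeneity we may assume that $I(v;D)\le1$. By (1) and
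\eqref{eq:zero}, $|\tilde v|\le C$ at some point within distance $N$ of $z$.
Now apply \eqref{eq:osc} along a geodesic.
\end{proof}

\begin{lemma}\label{lem:short}
Let $D\subset\Omega$ be a domain with $k_D$ $\delta$-hyperbolic. Suppose that
$x$ and $y$ are joined by a curve $\g\subset D$ whose capacity in $\Omega$ is
less than $M$. Then $\mu_\Omega(x,z)\le C(n,\delta,M)$ for every point $z$ of
a $k_D$-geodesic from $x$ to $y$.
\end{lemma}

\begin{proof}
Take $u\in\Lc$ with $u=1$ on $\g$ and $I(u)<M$. Extend $\tilde u$ by $u$
outside $D$. Then $\tilde u$ is the average over $|\xi|<1$ of the functions
$w\mapsto u(w+\delta_D(w)\xi/4)$. The maps $w\mapsto w+\delta_D(w)\xi/4$ are
uniformly bi-Lipschitz and move $w$ by at most $\delta_\Omega(w)/4$. Therefore
$\tilde u\in\Lc$ and $I(\tilde u)\le CM$.

Since $(x|y)_z=0$, we can apply Lemma~\ref{lem:shadow}(1) to $v=1-u$. A curve
on which $\tilde u\ge1/2$ has capacity at most $2^nCM$. So in either
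alternative there is a point $w$ with $k_D(z,w)\le N$ and
$\mu_\Omega(x,w)\le CM$. Now use \eqref{eq:muk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), for the modulus metric]
By Theorem~\ref{thm:rough} we may use Lemma~\ref{lem:guess} in $(\Omega,\mu)$.
Let $L(x,y)$ be a quasihyperbolic geodesic. Condition (a) follows from the
thinness of quasihyperbolic triangles and \eqref{eq:muk}. Condition (b) is
Lemma~\ref{lem:short} with $D=\Omega$. This use of a hyperbolic space to guess
the geodesics of a smaller metric is the one made in \cite{KR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qc}]
Quasiconformal homeomorphisms are bi-Lipschitz for the modulus metrics, and
$\mu_{\Omega,G}$ is comparable to $\mu_\Omega$. All these metrics are roughly
geodesic by Theorem~\ref{thm:rough}, so hyperbolicity is preserved. The last
assertion follows from what was just proved.
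\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A uniformly perfect complement is uniformly fat for the conformal capacity
\cite{JV}. Hence Hardy's inequality $\int|u/\delta_\Omega|^n\le CI(u)$ holds
for $u\in\Lc$ \cite{Le}. We use it to compare $\mu$ with $k_\Omega$; for a
related lower bound see \cite{SVZ}.

Let $k_\Omega(x,y)>2$, and let $u\in\Lc$ equal $1$ on a curve $\g$ from $x$ to
$y$. Choose $w_i\in\g$ with $k_\Omega(x,w_i)=2i$ for
$0\le2i\le k_\Omega(x,y)$. The balls $B_i=B(w_i,\delta_\Omega(w_i)/2)$ are
disjoint, and $\g$ leaves each of them. Applying \eqref{eq:poinc} to $1-u$
gives
\[
\int_{B_i}\big(|\nabla u|^n+|u/\delta_\Omega|^n\big)\ge c .
\]
Summing, we get $k_\Omega(x,y)\le CI(u)$. Thus $k_\Omega\le C(1+\mu)$, and by
\eqref{eq:muk} the two metrics are quasi-isometric. Both are roughly geodesic,
so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), for Ferrand's metric]
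Write $k=k_\Omega$ and $\lambda^*=\lambda^*_\Omega$, and take $D=\Omega$ in
the notation above. If $v$ is admissible for $(x,y)$, then \eqref{eq:osc} and
\eqref{eq:zero} give $1\le C(1+k(x,y))I(v)^{1/n}$. Hence
\begin{equation}\label{eq:lk}
\lambda^*\le C(1+k)^{n/(n-1)} .
\end{equation}
We claim that every point $z$ of a quasihyperbolic geodesic $[x,y]$ satisfies
\begin{equation}\label{eq:ladd}
\lambda^*(x,z)+\lambda^*(z,y)\le\lambda^*(x,y)+C .
\end{equation}
Put $R_1=\lambda^*(x,z)$ and $R_2=\lambda^*(y,z)$, and let $s=s(n,\delta)$ be
large. By \eqref{eq:lk} and the triangle inequality, we may assume that
$R_1,R_2>s$ and that $k(x,z),k(y,z)>\delta+2$.

Choose $v_1$ so that $v_1/R_1$ is admissible for $(x,z)$ and
$I(v_1)\le R_1+1$. We may assume that each point of $\{v_1<t\}$ is joined to
$x$ within this set, for all $t$. To arrange this, replace $v_1(w)$ by
$\inf_\sigma\max_\sigma v_1$, the infimum being over the curves from $x$ to
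$w$. The new function is locally Lipschitz, has the same values on the two
rays, and is locally constant where it differs from $v_1$. So its energy is no
larger.

The function $\min\{v_1,R_1-s\}/(R_1-s)$ is also admissible. Therefore
\[
I(\min\{v_1,R_1-s\})\ge(R_1-s)^nR_1^{1-n}\ge R_1-ns ,
\]
and $f=(v_1-R_1+s)_+/s$ satisfies $I(f)\le(ns+1)s^{-n}$. We show that
\begin{equation}\label{eq:far}
v_1(w)\ge R_1-s\qquad\text{whenever }(x|w)_z\le\delta ,
\end{equation}
where the Gromov product refers to $k$. If not, $f$ vanishes on a curve from
$x$ to $w$, and $k(x,w)\ge k(x,z)-\delta>2$. By Lemma~\ref{lem:shadow}(2),
$\tilde f(z)\le CI(f)^{1/n}$. But $f=1$ on a ray from $z$, so
$1-\tilde f(z)\le CI(f)^{1/n}$ by \eqref{eq:zero}. For large $s$ these
inequalities are incompatible. This proves \eqref{eq:far}.

Construct $v_2$ in the same way for $(y,z)$, and put
\[
v=\min\{v_1,R_1-s\}-\min\{v_2,R_2-s\}.
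\]
Since $(x|y)_z=0$, every $w$ has $(x|w)_z\le\delta$ or $(y|w)_z\le\delta$. So
at each point at least one of the two terms has its maximal value. It follows
that $I(v)\le I(v_1)+I(v_2)$, that $v=-(R_2-s)$ on a ray from $x$, and that
$v=R_1-s$ on a ray from $y$. With $S=R_1+R_2-2s$ we obtain
\[
\lambda^*(x,y)\ge\Big(\frac{S^n}{S+2s+2}\Big)^{1/(n-1)}\ge S-2s-2,
\]
which is \eqref{eq:ladd}.

Now denote by $(x|y)^*_o$ the Gromov product for $\lambda^*$. By
\eqref{eq:ladd}, $(x|y)^*_o\le\lambda^*(o,z)+C$ for all $z\in[x,y]$. Some
$z\in[x,y]$ is at bounded quasihyperbolic distance from both $[o,x]$ and
$[o,y]$. For this point, \eqref{eq:lk} and \eqref{eq:ladd} on those two sides
give $(x|y)^*_o\ge\lambda^*(o,z)-C$. Thus
\[
\big|(x|y)^*_o-\lambda^*(o,[x,y])\big|\le C .
\]
Finally, $[x,y]$ lies in a bounded $\lambda^*$-neighborhood of
$[x,w]\cup[w,y]$, by thinness and \eqref{eq:lk}. Hence
$(x|y)^*_o\ge\min\{(x|w)^*_o,(w|y)^*_o\}-C$.
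\end{proof}

\section{Denjoy domains and the size of their gaps}

In this section $\Omega=\Rn\setminus E$ is a Denjoy domain with $E$ of
positive capacity, and $\Omega^\pm=\Omega\cap\{\pm x_n\ge0\}$. For
$x,y\in\Omega^\pm$ let $[x,y]^\pm$ be the hyperbolic geodesic of the
corresponding half-space, endpoints included. When $x,y\in\Gamma$ it is a
semicircle, and it plays the role of a fundamental geodesic of
\cite{APRT,HLPRT}. The next two statements are the counterparts for $\mu$ of
the half-plane lemma and the bigon criterion used in \cite{HLPRT}.

\begin{lemma}\label{lem:half}
The spaces $(\Omega^\pm,\mu_\Omega)$ are roughly geodesic and Gromov
hyperbolic, and $[x,y]^\pm$ is at bounded Hausdorff distance from a rough
geodesic from $x$ to $y$ in $\Omega^\pm$. The constants depend only on $n$.
\end{lemma}

\begin{proof}
We use polarization. Write $\bar w$ for the reflection of $w$ in $H$. Given
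$u\in\Lc$, replace $u(w)$ by $\max\{u(w),u(\bar w)\}$ in the upper half-space
and by $\min\{u(w),u(\bar w)\}$ in the lower one. The new function is in $\Lc$
and has the same energy. So folding a curve into $\Omega^+$ does not increase
its capacity, and $\Omega^+$ is $C_0$-roughly geodesic by
Theorem~\ref{thm:rough}.

Apply Lemma~\ref{lem:guess} with $L(x,y)=[x,y]^+$. Let $D$ be the open upper
half-space, so that $k_D$ is its hyperbolic metric. Triangles in $D$ are thin,
also when they have ideal vertices, so \eqref{eq:muk} gives (a). If
$\mu(x,y)\le C_0+1$, join $x$ and $y$ by a curve $\g\subset\Omega^+$ of
capacity less than $C_0+2$. For small $t>0$ the curve $\g+te_n$ lies in $D$
and satisfies the same bound. Apply Lemma~\ref{lem:short} and let $t\to0$ to
get (b). The case of $\Omega^-$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:bigon}
The metric $\mu_\Omega$ is Gromov hyperbolic if and only if
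\begin{equation}\label{eq:Q}
\sup\big\{\mu(z,\Gamma):z\in[a,b]^+,\ a,b\in\Gamma\big\}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\mu$ is hyperbolic. By Lemma~\ref{lem:half}, the arcs $[a,b]^+$
and $[a,b]^-$ are close to two rough geodesics with the same endpoints. Hence
they are at bounded Hausdorff distance. Every curve from one arc to the other
meets $\Gamma$, and \eqref{eq:Q} follows.

Conversely, assume \eqref{eq:Q}. Write $X\approx Y$ if two sets are at
uniformly bounded Hausdorff distance. Since
$\mu(z,\bar z)\le2\mu(z,\Gamma)$, we have $[a,b]^+\approx[a,b]^-$ for
$a,b\in\Gamma$. For each $x\in\Omega$ choose $x^*\in\Gamma$ with
$\mu(x,x^*)\le\mu(x,\Gamma)+1$. Then
\begin{equation}\label{eq:proj}
[x,b]^\pm\approx[x,x^*]^\pm\cup[x^*,b]^\pm\qquad(x\in\Omega^\pm,\ b\in\Gamma).
\end{equation}
Indeed, take a point $w$ close to all three sides of the triangle $x,x^*,b$.
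It is close to $\Gamma$ by \eqref{eq:Q}, so
\[
\mu(x,w)+\mu(w,x^*)\le\mu(x,x^*)+C\le\mu(x,w)+C .
\]
Thus $x^*$ is close to $w$, and hence to $[x,b]^\pm$. This implies
\eqref{eq:proj}.

Call the points of $\Omega^+$ upper and the other points lower. For two upper
points put $L(x,y)=[x,y]^+$, and for two lower points put $L(x,y)=[x,y]^-$. If
$x$ is upper and $y$ is lower, put
\[
L(x,y)=L(y,x)=[x,x^*]^+\cup[x^*,y^*]^+\cup[y^*,y]^- .
\]
By \eqref{eq:proj},
\[
L(x,y)\approx[x,y^*]^+\cup[y^*,y]^-\approx[x,x^*]^+\cup[x^*,y]^- .
\]
We check the conditions of Lemma~\ref{lem:guess}. For three points on the same
side, (a) follows from Lemma~\ref{lem:half}. For two upper points $x_1,x_2$
and a lower point $y$, the first description shows that the three sets form,
up to bounded error, the thin triangle $x_1,x_2,y^*$ in $\Omega^+$, with the
tail $[y^*,y]^-$ added to two of its sides. So (a) holds. For two lower points
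and an upper point use the second description.

For points on the same side, (b) again follows from Lemma~\ref{lem:half}. If
$x$ and $y$ are on opposite sides and $\mu(x,y)\le C_0+1$, then both are
within $C_0+1$ of $\Gamma$. So each of the three arcs in $L(x,y)$ has its
endpoints at bounded distance, and has bounded diameter by
Lemma~\ref{lem:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denjoy}]
A point of $[a,b]^+$ at height $r>0$ is at bounded hyperbolic distance from
$a+re_n$ or from $b+re_n$. Conversely, if $a\in\Gamma$ and $r<\diam\Gamma$,
there is $b\in\Gamma$ with $|a-b|>r/2$, and then $a+re_n$ is at bounded
hyperbolic distance from $[a,b]^+$. By \eqref{eq:muk}, condition \eqref{eq:Q}
is therefore equivalent to
\begin{equation}\label{eq:Qv}
\sup\{\mu(a+re_n,\Gamma):a\in\Gamma,\ 0<r<\diam\Gamma\}<\infty .
\end{equation}

Suppose that $B(a,r)$ contains an $\e$-thin ball $B$ of radius $s\ge cr$. Take
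a Lipschitz function $h$ supported in $2B$, with $0\le h\le1$, $h=1$ on
$E\cap\overline B$ and $\int|\nabla h|^n<\e$. The average of
$\int|\partial_nh|\,dx_n$ over the vertical lines through $H\cap\frac14B$ is
at most
\[
Cs^{1-n}\int_{2B}|\nabla h|\le C\e^{1/n}.
\]
We choose $\e_n$ so that this is at most $1/4$. Then $h\le1/4$ on the vertical
line through some $b\in H\cap\frac14B$. In particular $b\in\Gamma$. Let
$\varphi$ be a standard cut-off function which is supported in $B$ and equals
$1$ on $\frac12B$. The function $2\varphi(1-2h)_+$ belongs to $\Lc$, has
energy at most $C$, and is at least $1$ on the segment from $b$ to
$b+\frac s4e_n$. The top of this segment is at hyperbolic distance at most
$C(c)$ from $a+re_n$. This proves \eqref{eq:Qv}.

Now suppose that the supremum in \eqref{eq:Qv} is less than $M$. Let $N$ be a
large integer. Given $a$ and $r$, put $t=r/(4^N+1)$. There are a curve $\g$
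from $a+te_n$ to some $b\in\Gamma$, and a function $u\in\Lc$ with $u=1$ on
$\g$ and $I(u)<M$. If $|a-b|\le4^Nt$, then $\g$ crosses the shells
$\{\varrho<|w-b|<4\varrho\}$ with $\varrho=4^{-j}t$, $1\le j\le N$. Otherwise
it crosses the shells $\{\varrho<|w-a|<4\varrho\}$ with $\varrho=4^jt$,
$0\le j<N$.

In either case we have $N$ disjoint shells in $B(a,r)$. One of them, $A$, has
$I(u;A)<M/N$, and \eqref{eq:poinc} gives
$\varrho^{-n}\int_A|1-u|^n\le CM/N$. Choose a ball $B$ of radius $\varrho/2$,
centered on $H$, with $2B\subset A$. Let $\varphi$ be a standard cut-off
function which is supported in $2B$ and equals $1$ on $\overline B$. Then
$\varphi(1-u)$ equals $1$ on $E\cap\overline B$ and has energy at most $CM/N$.
For $N$ large in terms of $n$, $M$ and $\e$, the ball $B$ is $\e$-thin. Its
radius is at least $4^{-N}t/2$, a fixed multiple of $r$.
\end{proof}

\begin{remark}
Let $n=2$ and $E=\bigcup_{j\ge1}[j,j+e^{-j}]$. After a translation,
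\cite[Theorem 1.1(2)]{HLPRT} shows that $k_\Omega$ is not Gromov hyperbolic.
We check that $\mu_\Omega$ is. The gaps have length at least $1/2$, so for
bounded $r$ the disk $B(a,r)$ contains a disk of comparable radius, centered
on $H$, which misses $E$. For large $r$, take a disk $B\subset B(a,r)$ of
radius $cr$, centered on $H$, at distance at least $r/2$ from the origin. Its
closure meets at most $2cr+2$ of the intervals. Each has index $j\ge r/4$, and
capacity at most $2\pi/j$ in $2B$. The total is at most $8\pi(2c+2/r)$, which
is less than $\e_2$ for small $c$ and large $r$.
\end{remark}

\section{A Denjoy domain in which neither metric is Gromov hyperbolic}

Two narrow gaps at unit distance create a long cycle through the two
half-spaces. We use a sequence of such pairs, placed far apart.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For $j\ge1$ put $a_j=10e^{j^2}e_1$, $b_j=a_j+e_1$ and $t_j=e^{-j}/4$. Let
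$\Omega$ be the Denjoy domain with gaps
\[
\Gamma=H\cap\bigcup_{j\ge1}\big(B(a_j,t_j)\cup B(b_j,t_j)\big).
\]

Fix $c>0$. For large $j$, every ball $B\subset B(a_j,1/2)$ centered on $H$, of
radius $s\ge c/2$, has a segment of length $s/2$ in $E\cap\overline B$. The
capacity of this segment in $2B$ is bounded below in terms of $n$. So $B$ is
not $\e$-thin if $\e$ is small in terms of $n$. By Theorem~\ref{thm:denjoy},
$\mu_\Omega$ is not Gromov hyperbolic.

For Ferrand's metric write $a,b,t$ for $a_j,b_j,t_j$, and put
$p=a+\frac12e_1+e_n$ and $q=\bar p$. The hyperplane $H$ divides the shells
$\{t<|w-a|<1/4\}$ and $\{t<|w-b|<1/4\}$ into four half-shells. On each of
them, the function linear in the logarithm of the radius which changes by $1$
across the half-shell has energy $R^{1-n}$. Here
$R=j(\omega_{n-1}/2)^{1/(1-n)}$, and $\omega_{n-1}$ is the area of the unit
sphere. All asymptotics below are as $j\to\infty$.

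Take the function equal to $0$ on $B(a,t)$, to $1$ on $B(b,t)$, and to $1/2$
outside the two balls of radius $1/4$, interpolated logarithmically in the
shells. It is admissible for $(a,b)$ and has energy $2^{2-n}R^{1-n}$. Hence
$\lambda^*(a,b)\ge R$.

Next take the function equal to $1/2$ on $B(a,t)\cup B(b,t)$ and, outside the
two balls of radius $1/4$, to $0$ above $H$ and to $1$ below $H$, again
interpolated logarithmically. Modify it by logarithmic interpolation in
$\{3<|w-a|<e^{j^2}\}$, so that it equals $1/2$ beyond this shell, and in
particular near all other gaps. The modification costs
$O(j^{2-2n})=o(R^{1-n})$. The function is now admissible for $(p,q)$, and
hence $\lambda^*(p,q)\ge(1-o(1))R$.

Finally, let $v$ be admissible for $(a,p)$, with $I(v)\le2R^{1-n}$. Consider
the means of $v$ over the eight hemispheres bounding the half-shells. We use
\eqref{eq:poinc}, together with the Poincar\'e and trace inequalities in
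$B(a,t)$, in $B(b,t)$ and in the two halves of $B(a,3)$. They show that the
following hold, up to errors $O(I(v)^{1/n})=o(1)$:
\begin{itemize}
\item the two inner means at $a$ are $0$, and the two inner means at $b$ are
equal;
\item the two upper outer means are $1$, and the two lower outer means are
equal.
\end{itemize}
So the mean rises by $1-o(1)$ across the upper half-shell at $a$. It also
rises by $1-o(1)$ across the other three half-shells taken in succession. By
H\"older's inequality along radii, the change across a half-shell $A$ is at
most $R^{(n-1)/n}I(v;A)^{1/n}$. Therefore
\[
I(v)\ge(1-o(1))\big(R^{1-n}+(3R)^{1-n}\big).
\]
This bound is trivially true when $I(v)>2R^{1-n}$. Thus
\[
\lambda^*(a,p)\le(\beta+o(1))R,\qquad\beta=(1+3^{1-n})^{1/(1-n)}<1 .
\]
The same argument applies to the pairs $(a,q)$, $(b,p)$ and $(b,q)$.

Consequently $\lambda^*(a,b)+\lambda^*(p,q)$ exceeds both
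$\lambda^*(a,p)+\lambda^*(b,q)$ and $\lambda^*(a,q)+\lambda^*(b,p)$ by at
least $(2-2\beta-o(1))R$, which tends to infinity. In a $\delta$-hyperbolic
space it could exceed the larger of the two by at most $2\delta$. So
$\lambda^*_\Omega$ is not Gromov hyperbolic.
\end{proof}

\begin{thebibliography}{HLPRT}

\bibitem[AO]{AO} H. Aikawa and M. Ohtsuka, Extremal length of vector measures,
\emph{Ann. Acad. Sci. Fenn. Math.} 24 (1999), 61--88.

\bibitem[APRT]{APRT} V. \'Alvarez, A. Portilla, J. M. Rodr\'{\i}guez and
E. Tour\'{\i}s, Gromov hyperbolicity of Denjoy domains, \emph{Geom. Dedicata}
121 (2006), 221--245.

\bibitem[BB]{BB} Z. M. Balogh and S. M. Buckley, Geometric characterizations
of Gromov hyperbolicity, \emph{Invent. Math.} 153 (2003), 261--301.

\bibitem[BP]{BP} A. F. Beardon and Ch. Pommerenke, The Poincar\'e metric of
plane domains, \emph{J. London Math. Soc.} 18 (1978), 475--483.

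\bibitem[BHK]{BHK} M. Bonk, J. Heinonen and P. Koskela, Uniformizing Gromov
hyperbolic spaces, \emph{Ast\'erisque} 270 (2001).

\bibitem[BS]{BS} M. Bonk and O. Schramm, Embeddings of Gromov hyperbolic
spaces, \emph{Geom. Funct. Anal.} 10 (2000), 266--306.

\bibitem[Bo]{Bo} B. H. Bowditch, Uniform hyperbolicity of the curve graphs,
\emph{Pacific J. Math.} 269 (2014), 269--280.

\bibitem[BH]{BH} S. M. Buckley and D. A. Herron, Quasihyperbolic geodesics are
hyperbolic quasi-geodesics, \emph{J. Eur. Math. Soc.} 22 (2020), 1917--1970.

\bibitem[Fe]{Fe} J. Ferrand, Conformal capacity and extremal metrics,
\emph{Pacific J. Math.} 180 (1997), 41--49.

\bibitem[Fl]{Fl} A. N. Fletcher, Schwarz--Pick and Denjoy--Wolff for uniformly
quasiregular maps, arXiv:2610.00312.

\bibitem[GHW]{GHW} C.-Y. Guo, M. Huang and X. Wang, Gromov hyperbolicity III:
an improved geometric characterization and its applications, arXiv:2509.10403.

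\bibitem[HKV]{HKV} P. Hariri, R. Kl\'en and M. Vuorinen, \emph{Conformally
Invariant Metrics and Quasiconformal Mappings}, Springer, 2020.

\bibitem[Ha]{Ha} P. H\"ast\"o, Gromov hyperbolicity of the $j_G$ and
$\tilde\jmath_G$ metrics, \emph{Proc. Amer. Math. Soc.} 134 (2006),
1137--1142.

\bibitem[HLPRT]{HLPRT} P. H\"ast\"o, H. Lind\'en, A. Portilla,
J. M. Rodr\'{\i}guez and E. Tour\'{\i}s, Gromov hyperbolicity of Denjoy
domains with hyperbolic and quasihyperbolic metrics, arXiv:0806.0097.

\bibitem[HK]{HK} J. Heinonen and P. Koskela, Quasiconformal maps in metric
spaces with controlled geometry, \emph{Acta Math.} 181 (1998), 1--61.

\bibitem[JV]{JV} P. J\"arvi and M. Vuorinen, Uniformly perfect sets and
quasiregular mappings, \emph{J. London Math. Soc.} 54 (1996), 515--529.

\bibitem[KR]{KR} I. Kapovich and K. Rafi, On hyperbolicity of free splitting
and free factor complexes, \emph{Groups Geom. Dyn.} 8 (2014), 391--414.

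\bibitem[Le]{Le} J. L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math.
Soc.} 308 (1988), 177--196.

\bibitem[Li]{Li} H. Lind\'en, Gromov hyperbolicity of certain conformal
invariant metrics, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 279--288.

\bibitem[SVZ]{SVZ} T. Sugawa, M. Vuorinen and T. Zhang, Conformally invariant
complete metrics, arXiv:2009.06465.

\bibitem[Va]{Va} J. V\"ais\"al\"a, Gromov hyperbolic spaces, \emph{Expo.
Math.} 23 (2005), 187--231.

\bibitem[Wi]{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic
systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
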